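# Fields of definition and integral forms of universal rings of invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meir showed that his universal ring of tensor invariants is a tensor product of Hopf algebras attached to free groups $F_m$, and that over an algebraically closed field each factor with $m\ge1$ has a lattice that is a PSH-algebra. We determine exactly over which fields of characteristic zero such a lattice exists. Over $\mathbb Q$ it exists if and only if $m$ is odd. We then compute the stable invariants of arbitrary mixed tensors over every commutative ring: they form a polynomial ring on Witt–Burnside coordinates. This lets us answer Meir's question on the integrality of his lattices, and characterize the finitely generated groups that have a PSH lattice with algebraic integer coefficients.

## 1. Introduction

### Setting

Fix a type $((a_i,b_i))_{i=1}^r$ with $a_i+b_i>0$. For $V$ free of rank $d$, put
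$$U_d=\bigoplus_i\operatorname{Hom}(V^{\otimes b_i},V^{\otimes a_i}).$$
A *diagram* is a finite graph in which each vertex has a type $i$, with $a_i$ numbered outputs and $b_i$ numbered inputs, and whose edges match all outputs with all inputs. Its degree $\mathbf n\in\mathbb N^r$ counts the vertices of each type, and $|\Gamma|$ is the total number of vertices. Morphisms preserve all this structure, so morphisms between connected diagrams are coverings. Contraction along $\Gamma$ gives a $\mathrm{GL}_d$-invariant polynomial $Z_\Gamma$ on each $U_d$.

Meir's universal ring of invariants [M1], taken over $\mathbb Q$, is the polynomial ring $A$ on symbols $Z_\Gamma$ with $\Gamma$ connected. It is a graded Hopf algebra in which these generators are primitive. Put $Z_{D\sqcup D'}=Z_DZ_{D'}$. Product and coproduct are adjoint for the form $\langle Z_D,Z_{D'}\rangle=|\operatorname{Iso}(D,D')|$. For a finitely generated group $G$, define $A_G$ in the same way from finite $G$-sets, graded by cardinality.

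By [M2, §3], every connected diagram covers a unique *irreducible* diagram $B$ (one with no proper quotient), by a unique map. Consequently
$$A=\bigotimes_BA_{\pi_1(B)}.$$
Each $\pi_1(B)$ is a free group $F_m$, and we call $m$ the *rank* of $B$.

Let $K$ be a field of characteristic zero with an involution $u\mapsto\bar u$, possibly trivial. Extend the form to a Hermitian form on $K\otimes A$ or $K\otimes A_G$. A *PSH lattice* is the $\mathbb Z$-span of a homogeneous orthonormal $K$-basis, containing $1$, in which the product and coproduct have nonnegative integer structure constants.

### Previous results

The strongest result on these lattices that I know of is the following.

**Meir's theorem** [M2, §§7, 9]. *Let $K$ be algebraically closed, with an involution inverting all roots of unity. If $G$ surjects onto $\mathbb Z$, in particular if $G=F_m$ with $m\ge1$, then $K\otimes A_G$ has a PSH lattice $\mathcal H_G$.*

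The construction uses roots of unity, and it requires replacing the bilinear form of [M1] by a Hermitian one. In [M2, §11] Meir asks whether his lattices are contained in $\mathbb Z[U_d]^{\mathrm{GL}_d}$, and whether they coincide with it.

Generators for the invariants over $\mathbb Z$ and in positive characteristic are known for vectors, covectors and multilinear invariants (De Concini–Procesi [DP]) and for matrices (Donkin [Do]). Zubkov [Zu] treats the other tensors of order two over infinite fields. I know of no corresponding description for tensors of higher order, even for large $d$. In characteristic zero, the link between tensor invariants and coverings also appears in [HWW, Vr].

### New results

The first result replaces Meir's hypothesis on the field by a necessary and sufficient condition.

**Theorem A.** *Let $K$ be any field of characteristic zero with an involution. Then $K\otimes A_{F_m}$ has a PSH lattice if and only if either*

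- *$m$ is odd, or*
- *$m\ge2$ is even and every odd prime has the form $u\bar u$ with $u\in K$.*

For the original bilinear form, the smallest possible field is therefore $\mathbb Q$ when $m$ is odd, and $\mathbb Q(\sqrt3,\sqrt5,\sqrt7,\sqrt{11},\dots)$ when $m\ge 2$ is even.

**Corollary A′.** *The whole ring $A$ has a PSH lattice over $\mathbb Q$ if and only if no diagram is a tree and, in each degree, the number of irreducible diagrams of even rank is divisible by $4$. This holds whenever all $a_i+b_i\equiv2\pmod4$.*

Next define $w_\Gamma\in A$, for connected $\Gamma$, by the triangular system
$$Z_\Gamma=\sum_{\Gamma'}|\operatorname{Hom}(\Gamma,\Gamma')|\;w_{\Gamma'}^{\,|\Gamma|/|\Gamma'|},\tag{1}$$
where $\Gamma'$ runs over isomorphism classes of connected diagrams. Let $\mathcal I=\mathbb Z[w_\Gamma]$, a graded polynomial ring. The same formula for finite transitive $G$-sets defines $\mathcal I_G=\mathbb Z[w_S]\subset A_G$. The right sides of (1) are the generalized Witt polynomials of Dress and Siebeneicher [DS]. Put $e(\mathbf n)=\max(\sum n_ia_i,\sum n_ib_i)$. Invariants always means invariants of the group scheme.

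**Theorem B.** *Each $w_\Gamma$ has integer coefficients as a polynomial on every $U_d$. Moreover:*

1. *For every commutative ring $R$ and every $d\ge e(\mathbf n)$, the map $R\otimes\mathcal I_{\mathbf n}\to R[U_d]^{\mathrm{GL}_d}_{\mathbf n}$ is an isomorphism.*
2. *Let $k$ be a field of characteristic $p>0$, and let $d$ be arbitrary. For every $f\in k[U_d]^{\mathrm{GL}_d}$, some $f^{p^j}$ is a polynomial in the $w_\Gamma$. In particular, the $w_\Gamma$ separate closed orbits over $\bar k$.*
3. *For the type $((4,0),(0,12))$ and $d=2$, the $w_\Gamma$ do not generate the invariants over $\mathbb Z$ or over $\mathbb F_3$.*

Part 3 shows that neither the restriction on $d$ in part 1 nor the power in part 2 can be dropped.

Let $\mathcal O\subset\mathbb C$ be the ring of all algebraic integers, and equip $\mathbb C$ with complex conjugation.

**Theorem C.** *Let $G$ be finitely generated.*

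1. *$\mathbb C\otimes A_G$ has a PSH lattice contained in $\mathcal O\otimes\mathcal I_G$ if and only if $G$ surjects onto $\mathbb Z$. In that case Meir's lattice $\mathcal H_G$ lies in $\mathbb Z[\mu_\infty]\otimes\mathcal I_G$, where $\mu_\infty$ is the group of roots of unity.*
2. *If $G=F_m$ with $m\ge2$, then no PSH lattice is contained in $\mathcal I_G$, and none has $\mathcal O$-span equal to $\mathcal O\otimes\mathcal I_G$.*

This answers Meir's question. In every dimension, his lattices consist of invariants whose coefficients are cyclotomic integers. For $m\ge2$, no PSH lattice has rational integer coefficients in all dimensions, and none spans the stable integral invariants. For $m=1$, by contrast, $\mathcal I_G$ is the ring of symmetric functions in its classical Witt coordinates.

## 2. Fields of definition

### Reduction to quadratic forms

Let $\Lambda$ be the ring of symmetric functions. Its power sums $\psi_k$ are primitive, orthogonal, and satisfy $\langle\psi_k,\psi_k\rangle=k$. By Zelevinsky's theorem [Ze], a PSH-algebra is a tensor product of copies of $\Lambda$, one for each primitive basis element $\rho$. Such $\rho$ are called *cuspidal*, and $\rho$ is the $\psi_1$ of its copy.

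In the next lemma, $A$ may also denote $A_G$. Let $P_{\mathbf n}$ be the space of primitives of degree $\mathbf n\neq0$. It is spanned by the connected objects. Define integers $c_{\mathbf n}$ by $\dim P_{\mathbf n}=\sum_{k\mid\mathbf n}c_{\mathbf n/k}$. We write $\langle u_1,\dots,u_g\rangle$ for a diagonal form.

**Lemma 2.1.** *The following are equivalent.*

- (a) *$K\otimes A$ has a PSH lattice.*
- (b) *All $c_{\mathbf n}\ge0$, and every $K\otimes A_{\mathbf n}$ has an orthonormal basis.*
- (c) *All $c_{\mathbf n}\ge0$, and $K\otimes P_{\mathbf n}\cong\perp_{k\mid\mathbf n}c_{\mathbf n/k}\langle k\rangle$ for every $\mathbf n$.*

*Proof.* By Zelevinsky's theorem, (a) implies (b), with $c_{\mathbf n}$ the number of cuspidals of degree $\mathbf n$.

Suppose all $c_{\mathbf n}\ge0$. Let $H$ be the tensor product of copies of $\Lambda$ having $c_{\mathbf n}$ cuspidals in degree $\mathbf n$. Both $K\otimes H$ and $K\otimes A$ are symmetric algebras on their primitives. In both, the inner product of two products of primitives is the permanent of the matrix of inner products, or zero if the numbers of factors differ. So a graded isometry of primitives extends to an isometric Hopf isomorphism. Thus (c) implies (a).

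Assume (b), and assume inductively that the primitives of the two algebras are isometric in total degree less than that of $\mathbf n$. Their decomposable parts in degree $\mathbf n$ are then isometric. So are their full components of degree $\mathbf n$, which have orthonormal bases of the same size. The primitives are the orthogonal complement of the decomposables, so Witt cancellation gives (c). ∎

For $m=0$ we have $c_2=-1$, so there is no lattice. For $m\ge1$, Meir's theorem over $\mathbb C$ gives $c_n\ge0$. It remains to decide when the form $Q=(A_{F_m})_n$ has an orthonormal basis over $K$ for every $n$.

### A formula for $Q$

Let $\mathcal P$ be the set of partitions of $n$. For $\nu\in\mathcal P$, give the rational Specht module $V_\nu$ an invariant positive definite form. Let $\chi_\nu$ be its character, $d_\nu$ its dimension, and $h_\nu=n!/d_\nu$ the product of the hook lengths. For a tuple $\lambda$ of partitions put
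$$\chi_\lambda=\prod_i\chi_{\lambda_i},\qquad h_\lambda=\prod_ih_{\lambda_i},\qquad M_\lambda=\Big(\bigotimes_iV_{\lambda_i}\Big)^{S_n}.$$

Specht modules are absolutely irreducible. Hence a rational representation $X$ with an invariant positive definite form decomposes as $\perp_\nu V_\nu\otimes X_\nu$, for quadratic spaces $X_\nu$. Since $(V_\nu\otimes V_\nu)^{S_n}\cong\langle d_\nu\rangle$, we get
$$\langle n!\rangle(X\otimes X)^{S_n}\cong\ \perp_\nu\langle h_\nu\rangle\big((X\otimes V_\nu)^{S_n}\big)^{\otimes2}.\tag2$$

Make the group elements orthonormal in $\mathbb QS_n$, and let $S_n$ act by conjugation. The Plancherel formula gives an equivariant isometry $\mathbb QS_n\cong\perp_\nu\langle h_\nu\rangle V_\nu\otimes V_\nu$. The orbit sum in $\mathbb Q[S_n^m]$ belonging to an $F_m$-set $Y$ has squared norm $n!/|\operatorname{Aut}Y|$. So $Q\cong\langle n!\rangle\,\mathbb Q[S_n^m]^{S_n}$, and (2) gives
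$$Q\cong\ \perp_{\lambda\in\mathcal P^{m+1}}\langle h_\lambda\rangle M_\lambda^{\otimes2}.\tag3$$

Write $(\ ,\ )$ for the inner product of characters. Put $\sigma=\sum_\nu\chi_\nu$ and $z=\sum_\nu\chi_\nu^2$. Then $z(g)$ is the order of the centralizer of $g$, and $z\equiv\sigma^2$ modulo twice a virtual character. Let $\mathcal D\subset\mathcal P$ consist of the partitions into distinct odd parts.

**Lemma 2.2.** *For every virtual character $\chi$ and every $j\ge2$,*
$$(\sigma^j,\chi)\equiv\sum_{\mu\in\mathcal D}\chi(\mu)\pmod2.$$
*In particular, all $\sigma^j$ with $j\geq2$ are congruent modulo twice a virtual character.*

*Proof.* We have $(\sigma^2,\chi)\equiv(z,\chi)=\sum_{\mu\in\mathcal P}\chi(\mu)$. Modulo $2$, the value $\chi(g)$ depends only on the odd-order part of $g$. The number of classes whose odd-order part has $l_i$ cycles of length $i$ is $\prod_i b(l_i)$, where $b(l)$ counts the partitions of $l$ into powers of $2$. Now
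$$\sum_l b(l)t^l=\prod_{s\ge0}(1-t^{2^s})^{-1}\equiv\prod_{s\ge0}(1+t^{2^s})^{-1}=1-t\pmod 2.$$
So this number is odd exactly when all $l_i\le1$. This proves the case $j=2$. Apply that case to $\sigma^{j-2}\chi$, noting that $\sigma(\mu)^2\equiv z(\mu)\equiv1$ for $\mu\in\mathcal D$. ∎

### Proof of Theorem A for odd $m$

Let $\overline W$ be the additive Witt group of $\mathbb Q$ modulo $\mathbb Z\langle1\rangle$, and write $[M]$ for the class of a form. A positive definite form has an orthonormal basis if and only if its class is zero.

For rational $a>0$, put $\delta(a)=2[\langle a\rangle]$. The Pfister form $\langle1,1\rangle\langle1,-a\rangle\langle1,-b\rangle$ is indefinite of dimension $8$. It is therefore isotropic by Hasse–Minkowski, and hence hyperbolic [La, Chs. VI, X]. Thus $\delta(ab)=\delta(a)+\delta(b)$, and $2\delta=0$. Diagonalizing a positive definite form $M$ of dimension $g$ now gives
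$$2[M]=\delta(\det M),\qquad[M^{\otimes2}]=(g+1)\,\delta(\det M),\qquad\det(\langle a\rangle M^{\otimes2})\equiv a^g\ \text{mod squares}.\tag4$$
Define an additive map $\eta$ from virtual characters to $\overline W$ by $\eta(\chi_\nu)=\delta(h_\nu)$. Then $2\eta=0$.

Let $m+1=2k$, and write $\lambda=(\alpha,\beta)$ in (3), with $\alpha,\beta\in\mathcal P^k$. We have $\dim M_{\alpha\beta}=(\chi_\alpha,\chi_\beta)$ and $(\chi_\alpha,\chi_\alpha)\equiv(\chi_\alpha,\sigma)\pmod2$.

The terms $(\alpha,\beta)$ and $(\beta,\alpha)$ are isometric. By (4), such a pair with $\alpha\ne\beta$ contributes $(\chi_\alpha,\chi_\beta)(\delta(h_\alpha)+\delta(h_\beta))$ to $[Q]$. Their total is
$$\sum_\alpha(\chi_\alpha,\sigma^k+\sigma)\,\delta(h_\alpha)=k\sum_\nu(\chi_\nu\sigma^{k-1},\sigma^k+\sigma)\,\delta(h_\nu)=k\,\eta(\sigma^{2k-1}+\sigma^k).$$

The term $(\alpha,\alpha)$ is isometric to $(\langle n!\rangle M_{\alpha\alpha})^{\otimes2}$. By (2) and (4), $\delta(\det\langle n!\rangle M_{\alpha\alpha})=\eta(\chi_\alpha)$. These terms therefore contribute
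$$\sum_\alpha\big((\chi_\alpha,\sigma)+1\big)\eta(\chi_\alpha)=\eta(\sigma z^{k-1}+\sigma^k)=\eta(\sigma^{2k-1}+\sigma^k).$$
The first equality uses column orthogonality: $\sum_\alpha\chi_\alpha(g)\chi_\alpha(g')$ equals $z(g)^k$ if $g$ and $g'$ are conjugate, and $0$ otherwise.

Altogether,
$$[Q]=(k+1)\,\eta(\sigma^{2k-1}+\sigma^k).$$
This vanishes for $k=1$ because $2\eta=0$, and for $k\ge2$ by Lemma 2.2. By Lemma 2.1 there is a PSH lattice over $\mathbb Q$, and hence over every $K$. ∎

### Proof of Theorem A for even $m\ge2$

Let $p$ be a prime. Exactly $(p^m-1)/(p-1)$ transitive $F_m$-sets of size $p$ have automorphism group of order $p$. The others have trivial automorphism group. For odd $p$ this number is even, so $\det P_p$ is a square. The form in Lemma 2.1(c) has determinant $p$, because $c_1=1$. Determinants of isometric Hermitian forms differ by a factor $u\bar u$. This proves necessity.

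For sufficiency, (3), (4) and Lemma 2.2 give, modulo squares,
$$\det Q\equiv\Big(\prod_\nu h_\nu^{(\sigma^m,\chi_\nu)}\Big)^{m+1}\equiv\prod_\nu h_\nu^{s_\nu},\qquad s_\nu=\sum_{\mu\in\mathcal D}\chi_\nu(\mu).$$
Classes in $\mathcal D$ consist of even permutations. So transposing $\nu$ changes neither $s_\nu$ nor $h_\nu$, and only self-conjugate $\nu$ contribute modulo squares. For those, $h_\nu$ is a square times the product of the diagonal hook lengths, which are odd. Hence $\det Q$ has even $2$-adic valuation.

Diagonalize $Q$ over $\mathbb Q$. If all odd primes have the form $u\bar u$, then over $K$ we can rescale each diagonal entry to $1$ or $2$, with an even number of $2$'s. Since $\langle2,2\rangle\cong\langle1,1\rangle$, there is an orthonormal basis. Apply Lemma 2.1. ∎

### Proof of Corollary A′

The Euler characteristic of a diagram is a linear function of its degree. If a tree has degree $\mathbf b$, then every diagram of degree $2\mathbf b$ has Euler characteristic $2$. Thus $P_{2\mathbf b}=0\ne P_{\mathbf b}$, and some $c_{\mathbf n}$ is negative.

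If there are no trees, all $c_{\mathbf n}\ge0$. By Lemma 2.1, a lattice then exists exactly when all the classes
$$o_{\mathbf n}=[P_{\mathbf n}]-\sum_{k\mid\mathbf n}c_{\mathbf n/k}[\langle k\rangle]\in\overline W$$
vanish. These classes are killed by $4$ and are additive over the tensor factors of $A$.

For a factor $A_{F_m}$ with $m$ odd, all $o_j$ vanish. For even $m\ge2$,
$$o_1=0,\qquad o_2=(2^m-2)[\langle2\rangle]=0,\qquad o_3=\tfrac{3^m-3}2[\langle3\rangle].$$
The last class has order $4$, since its coefficient is odd and $3$ is not a sum of two rational squares.

Irreducible diagrams of equal degree have equal rank, so divisibility by $4$ is sufficient. If it fails, choose a degree $\mathbf b$ of least total degree at which it fails. The factors of degree $\mathbf b$ make a nonzero contribution to $o_{3\mathbf b}$. The factors of degree $3\mathbf b/j$ contribute zero for $j=1,2$ by the formulas above, and for $j>3$ by minimality. So $o_{3\mathbf b}\neq0$.

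Finally, if all $a_i+b_i\equiv2\pmod4$, the numbers of edges and vertices have the same parity, so all ranks are odd. ∎

## 3. Stable invariants over every ring

A *box* is a vertex type together with a label in $\{1,\dots,d\}$ on each input and output. We identify boxes with the standard basis of $U_d$. A labelling $\ell$ of the edges of $\Gamma$ turns each vertex into a box. Let $X^\ell$ be the product of the corresponding coordinates, so that $Z_\Gamma=\sum_\ell X^\ell$.

We use the following theorem of Dress and Siebeneicher ([DS]; see also [Mi, §2]). Call the values of the right sides of (1) on a family $(w_\Gamma)$ its *ghost vector*. Then the sum of the ghost vectors of two families is the ghost vector of a third family, whose entries are universal polynomials with integer coefficients in the first two. The theorem is stated for finite transitive sets over a profinite group. We apply it to the profinite completion of each $\pi_1(B)$.

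**Lemma 3.1.** *$w_\Gamma\in\mathbb Z[U_d]^{\mathrm{GL}_d}$ for every $d$.*

*Proof.* Call two vertices of a connected labelled diagram equivalent if the labelled universal covers based at them are isomorphic. Call the labelled diagram *minimal* if no two distinct vertices are equivalent. Identifying equivalent vertices gives a minimal quotient. Any label-preserving map to a minimal diagram must send each vertex to the unique vertex with the same based cover. So the minimal quotient, and the map to it, are unique. It follows that
$$Z_\Gamma=\sum_{(\Gamma',\ell')\text{ minimal}}|\operatorname{Hom}(\Gamma,\Gamma')|\,(X^{\ell'})^{|\Gamma|/|\Gamma'|},$$
where the sum is over isomorphism classes.

As a function of $\Gamma$, each summand is the ghost vector of the family with $X^{\ell'}$ in position $\Gamma'$ and zero elsewhere. Only finitely many summands affect a given $\Gamma$ and its quotients. The theorem of Dress and Siebeneicher gives $w_\Gamma\in\mathbb Z[U_d]$. Invariance can be checked over $\mathbb Q$, where it is clear. ∎

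For the rest of this section, fix $\mathbf n\ne0$ and $d\ge e(\mathbf n)$.

**Lemma 3.2.** *The map $R\otimes\mathcal I_{\mathbf n}\to R[U_d]$ is injective for every commutative ring $R$.*

*Proof.* Fix a monomial of degree $\mathbf n$ in the $w_\Gamma$, and let $\mathcal S$ be the set of diagrams occurring in it. Together they have at most $d$ edges, so we can give all these edges distinct labels. Let $x$ be the sum of the resulting boxes, with coefficient $t_{\Gamma'}$ at one vertex of each $\Gamma'\in\mathcal S$ and coefficient $1$ elsewhere.

The labellings of a connected $\Gamma$ that contribute to $Z_\Gamma(x)$ are exactly the morphisms to members of $\mathcal S$. Thus
$$Z_\Gamma(x)=\sum_{\Gamma'\in\mathcal S}|\operatorname{Hom}(\Gamma,\Gamma')|\,t_{\Gamma'}^{|\Gamma|/|\Gamma'|}.$$
By (1), $w_\Gamma(x)=t_\Gamma$ for $\Gamma\in\mathcal S$, and $w_\Gamma(x)=0$ otherwise. These identities hold over $\mathbb Z$, hence over $R$. So evaluation at $x$ recovers the coefficient of the chosen monomial. ∎

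The main step is the matching upper bound in positive characteristic.

**Proposition 3.3.** *If $k$ is algebraically closed of characteristic $p>0$, then $\dim k[U_d]^{\mathrm{GL}_d}_{\mathbf n}\le\operatorname{rank}\mathcal I_{\mathbf n}$.*

*Proof.* For $g\in\operatorname{End}V$, write $gx=(g^{\otimes a_i}x_i)_i$ and $xg=(x_ig^{\otimes b_i})_i$. An invariant $f$ satisfies
$$f(gx)=f(xg)\tag5$$
for invertible $g$, and by density for all $g$.

Define the *length* of a monomial on $U_d$ to be the sum of the base-$p$ digits of all its exponents. Let $J_s$ be the space of invariants of degree $\mathbf n$ all of whose monomials have length at most $s$. This is a finite filtration with $J_0=0$.

A *weighted diagram* is a multiset of pairs $(\Gamma,q)$, with $\Gamma$ connected and $q\in\{1,p,p^2,\dots\}$, such that $\sum q\deg\Gamma=\mathbf n$. Call it *reduced* if no pair occurs $p$ or more times. Base-$p$ expansion of exponents is a bijection between the monomials of degree $\mathbf n$ in the $w_\Gamma$ and the reduced weighted diagrams. It therefore suffices to bound $\dim J_s/J_{s-1}$ by the number of reduced weighted diagrams with $s$ vertices.

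**Step 1: polarization.** Let $f\in J_s$. For powers $q_1,\dots,q_s$ of $p$, define
$$\Phi_{\mathbf q}(y_1,\dots,y_s)=[t_1^{q_1}\cdots t_s^{q_s}]\ f(t_1y_1+\dots+t_sy_s).$$
Every monomial of $f$ is a product of at most $s$ additive functions of the form $X^{p^j}$. To involve all the $t_j$, a term must have exactly $s$ such factors, one for each $y_j$. Hence $\Phi_{\mathbf q}$ is additive in each argument. It is homogeneous of degree $q_j$ in $y_j$, and it satisfies the analogue of (5).

If all $\Phi_{\mathbf q}$ vanish on lists of boxes, then $f\in J_{s-1}$. Indeed, write a monomial of length $s$ as $\prod_jX_j^{q_j}$ using base-$p$ expansions, and let $y_j$ be the box dual to $X_j$. Then $\Phi_{\mathbf q}(y)$ is the coefficient of this monomial in $f$ times a product of multinomial coefficients. These involve no carries in base $p$, so they are nonzero in $k$.

For a weighted diagram $D$ with $s$ vertices, give its edges distinct labels and give each vertex the weight of its component. Let $\gamma(D)$ be the value of $\Phi_{\mathbf q}$ on the resulting list of boxes. It is linear in $f$, and it does not depend on the labels or on the ordering of the vertices.

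**Step 2: the values $\gamma(D)$ determine $f$ modulo $J_{s-1}$.** Let $y$ be a list of boxes with $\Phi_{\mathbf q}(y)\ne0$. The weights of its boxes of type $i$ sum to $n_i$, so it has at most $d$ outputs and at most $d$ inputs. Invariance under diagonal matrices shows that $y$ is *balanced*: each label has the same total weight on outputs as on inputs.

For any list $y$ with at most $d$ outputs, we may give the outputs distinct new labels and write $y_j=gy'_j$, where $g$ sends each new basis vector to the old one and kills unused basis vectors. By (5) and additivity,
$$\Phi_{\mathbf q}(y)=\sum_{y''}\Phi_{\mathbf q}(y'').\tag6$$
Here $y''$ has the new output labels, and each input independently receives the new label of some output that had the same old label. There is a symmetric formula with inputs and outputs exchanged.

If $f\notin J_{s-1}$, choose $\mathbf q$ and $y$ with $\Phi_{\mathbf q}(y)\ne0$ and with as many distinct labels as possible. By balance and (6), no label occurs on two outputs. Symmetrically, none occurs on two inputs. Balance then says that $y$ comes from a weighted diagram $D$. So $\gamma(D)\neq0$.

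**Step 3: the reduced diagrams suffice.** Let $D$ consist of $p$ copies of $(\Gamma,q)$ and a remainder $D'$. Choose a spanning tree of $\Gamma$, and let $m$ be the number of edges outside it. Label the edges of $D$ distinctly, except that the $p$ copies of each non-tree edge of $\Gamma$ share one label. Let $y$ be the resulting list of boxes.

In (6), balance kills every term except those that rematch the $p$ copies of each non-tree edge bijectively. Hence
$$\Phi_{\mathbf q}(y)=\sum_{\tau\in S_p^m}\gamma(\Gamma_\tau\sqcup D'),\tag7$$
where $\Gamma_\tau$ is the $p$-fold cover of $\Gamma$ with monodromy $\tau$, with weight $q$ on each component. The term $\tau=1$ is $\gamma(D)$. All other terms have fewer components.

We claim that $\Phi_{\mathbf q}(y)=0$. Write the tensor used in its definition as
$$x=\sum_{v\in\Gamma}\sum_{j=1}^pt_{v,j}\,y_{v,j}+x',$$
where $x'$ comes from $D'$.

Suppose $v$ is a leaf of the tree, with neighbour $u$. Let the $p$ copies of the edge between them have labels $l_1,\dots,l_p$. Assume this edge is an output of $v$; the other case is symmetric. The boxes $y_{v,j}$ differ only in that label. Let $g$ send $e_{l_1}$ to $\sum_jt_{v,j}e_{l_j}$, kill $e_{l_2},\dots,e_{l_p}$, and fix all other basis vectors. Then $x=g\tilde x$, where $\tilde x$ is obtained from $x$ by replacing $\sum_jt_{v,j}y_{v,j}$ by $y_{v,1}$.

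By (5), $f(x)=f(\tilde xg)$. Passing from $\tilde x$ to $\tilde xg$ changes the label $l_j$ in $y_{u,j}$ to $l_1$ and multiplies the coefficient of that box by $t_{v,j}$. We now have a tensor of the same form for the tree with $v$ removed: the constant box $y_{v,1}$ is absorbed into $x'$, and the $p$ boxes at each remaining vertex differ only along the remaining tree edges.

Repeat until one vertex remains. Its $p$ boxes then coincide. So $f(x)$ is a polynomial in the coefficients of $x'$ and in the single expression
$$T_1+\dots+T_p,\qquad T_j=\prod_vt_{v,j}.$$
The monomial $(T_1\cdots T_p)^q$ could arise only from $(T_1+\dots+T_p)^{pq}=\sum_jT_j^{pq}$, in which it does not occur. This proves the claim.

By (7) and induction on the number of components, if $\gamma$ vanishes on the reduced weighted diagrams with $s$ vertices, then it vanishes on all weighted diagrams with $s$ vertices. Step 2 then gives $f\in J_{s-1}$, which is the required bound. ∎

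**Proof of Theorem B(1).** By Lemma 3.2, $L=\mathbb Z[U_d]_{\mathbf n}/\mathcal I_{\mathbf n}$ is free of finite rank. The coaction minus the trivial coaction induces a map
$$\partial:L\to\mathbb Z[U_d]_{\mathbf n}\otimes\mathbb Z[\mathrm{GL}_d]$$
with torsion-free target. The kernel of $R\otimes\partial$ is $R[U_d]^{\mathrm{GL}_d}_{\mathbf n}/(R\otimes\mathcal I_{\mathbf n})$.

By Lemma 3.2 and Proposition 3.3, $\partial$ is injective modulo every prime. Hence it is injective with torsion-free cokernel. That cokernel is flat, so $R\otimes\partial$ is injective for every $R$. ∎

## 4. Integral PSH lattices: proof of Theorem C

### Integrality of Meir's lattice

Write $G=G^0\rtimes\langle\xi\rangle$ with $\langle\xi\rangle\cong\mathbb Z$. Let $Y$ be a finite $G$-set and put $N=\operatorname{Aut}_{G^0}(Y)$. The permutation $\xi_Y$ normalizes $N$. For $h\in N$, let $Y_h$ be the $G$-set with the same $G^0$-action as $Y$ and with $\xi$ acting by $h\xi_Y$. For a complex representation $W$ of $N\rtimes\langle\xi\rangle$ with finite image, put
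$$\theta(Y,W)=\frac1{|N|}\sum_{h\in N}\chi_W(h\xi)\,Z_{Y_h}.$$

Meir's basis consists of products of such elements [M2, §§4–7, 9]. In his description, the factors are the images under $h\mapsto Z_{Y_h}$ of elements $T/\dim W$. Here $W$ is irreducible over $N$, and $T\in\operatorname{End}W\subset\mathbb CN$ is the action of $\xi^{-1}$. By Fourier inversion, this image is $\theta(Y,W^*)$. So it suffices to show that every $\theta(Y,W)$ lies in $\mathbb Z[\mu_\infty]\otimes\mathcal I_G$.

Let $L$ be the disjoint union of one copy of each transitive $G$-set of size at most $|Y|$. It is finite. Multiplying (1) over the orbits of $Y_h$ gives
$$Z_{Y_h}=\sum_{\phi\in\operatorname{Hom}_G(Y_h,L)}\ \prod_Sw_S^{|\phi^{-1}(S)|/|S|}.$$
Fix a monomial $\prod w_S^{k_S}$. Let $\Omega$ be the set of $G^0$-maps $\phi:Y\to L$ with $|\phi^{-1}(S)|=k_S|S|$ for all $S$. The group $N\rtimes\langle\xi\rangle$ acts on $\Omega$ by
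$$h\cdot\phi=\phi h^{-1},\qquad\xi\cdot\phi=\xi_L\phi\,\xi_Y^{-1}.$$
The fixed points of $h\xi$ are exactly the elements of $\Omega$ that are $G$-maps $Y_h\to L$. So the coefficient of our monomial in $\theta(Y,W)$ is
$$\frac1{|N|}\sum_{h\in N}\operatorname{Tr}(h\xi\mid W\otimes\mathbb C\Omega)=\operatorname{Tr}\big(\xi\mid(W\otimes\mathbb C\Omega)^N\big).$$
This is a sum of roots of unity.

### The converse

Let $*$ be the one-point $G$-set. A transitive $G$-set $S$ of prime size $p$ has no quotients other than $S$ and $*$. By (1), a primitive element of degree $p$ can be written as
$$f=\sum_S\frac{f_S}{|\operatorname{Aut}S|}Z_S=\sum_Sf_Sw_S+\Big(\sum_S\frac{f_S}{|\operatorname{Aut}S|}\Big)w_*^p.\tag8$$

Suppose $G$ does not surject onto $\mathbb Z$. Its abelianization is finite, so we can choose a prime $p$ not dividing its order. All the groups $\operatorname{Aut}S$ in (8) are then trivial.

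Suppose $H\subset\mathcal O\otimes\mathcal I_G$ is a PSH lattice. Its basis element of degree one is a cuspidal $\rho=uw_*$, with $u\in\mathcal O$ and $u\bar u=1$. Let $f$ be $\psi_p$ in the copy of $\Lambda$ belonging to $\rho$. Since $\psi_p\equiv\psi_1^p\pmod{p\Lambda}$, we have $f-\rho^p\in pH$.

By (8), all the $f_S$ lie in $p\mathcal O$, and so does $\sum f_S-u^p$. Thus the unit $u^p$ lies in $p\mathcal O$, a contradiction. This proves part 1.

### Free groups of rank $m\ge2$

Suppose $H\subset\mathcal I_{F_m}$ is a PSH lattice. It has $\dim P_3-1$ cuspidals of degree $3$. Among the transitive sets of size $3$, exactly $b=(3^m-1)/2\ge4$ have automorphism group of order $3$. Call these regular.

By (8), a cuspidal $f$ of degree $3$ satisfies
$$f_S\in\mathbb Z,\qquad\sum_{S\text{ regular}}f_S\equiv0\pmod3,\qquad\sum_S\frac{f_S^2}{|\operatorname{Aut}S|}=1.$$
So either $f=\pm Z_S$ for a nonregular $S$, or $f$ is supported on three regular sets with the three $f_S$ equal. Orthogonal elements of these forms have disjoint supports. Their number is therefore at most $\dim P_3-b+b/3$, which is less than $\dim P_3-1$. This is a contradiction.

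Finally, take nonisomorphic transitive sets $S,T$ of size $2$. Then $w_S=(Z_S-Z_*^2)/2$, and likewise for $T$, so $\langle w_S,w_T\rangle=1/2$. The form takes values in $\mathcal O$ on the $\mathcal O$-span of any PSH lattice. That span therefore cannot contain $\mathcal I_{F_m}$. ∎

## 5. Outside the stable range

### Proof of Theorem B(2)

We adapt Haboush's use of Steinberg modules [Ha]. We may assume that $k$ is algebraically closed. By additivity of Frobenius, we may also assume that $f$ is homogeneous of degree $\mathbf n\ne0$. Put
$$M=\bigotimes_i\operatorname{Hom}(V^{\otimes b_i},V^{\otimes a_i})^{\otimes n_i},\qquad M_0=M^{\prod S_{n_i}}.$$
Polynomials of degree $\mathbf n$ are dual to $M_0$. So $f(x)=\varphi(x^{\otimes\mathbf n})$ for an invariant linear form $\varphi$ on $M_0$.

Let $\mathrm{St}$ be the Steinberg module of highest weight $\lambda=(p^s-1)(d-1,\dots,1,0)$. We use three standard facts.

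- $\mathrm{St}$ is simple, is both a Weyl module and an induced module, and has dimension $q$ a power of $p$ [Ja, II.3.18].
- For a fixed finite-dimensional module $X$ and large $s$, we have $\operatorname{Ext}^1(X,\operatorname{End}\mathrm{St})=0$. Indeed, once $\lambda+\mu$ is dominant for all weights $\mu$ of $X^*$, the tensor identity and Kempf vanishing give $\mathrm{St}\otimes X^*$ a good filtration. Then $\operatorname{Ext}^1(\mathrm{St},\mathrm{St}\otimes X^*)=0$ [Ja, II.4.5, II.4.13].
- The indecomposable tilting module whose highest weight is a $p$-regular partition of $N$ is a direct summand of $V^{\otimes N}$ [Er, §4]. Since $\lambda$ has distinct parts, this applies to $\mathrm{St}$ with $N=|\lambda|$.

Take $X=M/M_0$. The map $\varphi\cdot\mathrm{id}:M_0\to\operatorname{End}\mathrm{St}$ then extends equivariantly to $M$. We obtain an equivariant linear map $E:M\to\operatorname{End}(V^{\otimes N})$ with
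$$E(x^{\otimes\mathbf n})=f(x)\,\pi,$$
where $\pi$ is an idempotent of rank $q$.

In every characteristic, the invariants in a tensor product of copies of $V$ and $V^*$ are spanned by the complete pairings [DP]. Write $E$ as a combination of these. The same combination defines an equivariant map $E'$ for $V'=V\oplus V''$. Choose $d''=\dim V''$ to be a multiple of $N!\,pq$ with $d''\ge q\,e(\mathbf n)$. Then
$$F(x)=[t^q]\det\big(1+tE'(x^{\otimes\mathbf n})\big)$$
is an invariant of degree $q\mathbf n$ on $U_{d+d''}$. By part 1 it is a polynomial in the $w_\Gamma$. The $w_\Gamma$ are compatible with extension by zero, so it suffices to show that $F$ restricts to $f^q$ on $U_d$.

Let $x\in U_d$. Since $\mathrm{GL}(V'')$ fixes $x$, it commutes with $E'(x^{\otimes\mathbf n})$. This operator therefore preserves the decomposition $V'^{\otimes N}=\bigoplus_{j=0}^NT_j$ by degree in $V''$.

On $T_0=V^{\otimes N}$ it acts as $E(x^{\otimes\mathbf n})$, because every summed index belongs to a copy of some $x_i$. So $T_0$ contributes $(1+tf(x))^q=1+t^qf(x)^q$ to the determinant.

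For $j\ge1$, a generalized eigenspace $W\subset T_j$ is a $\mathrm{GL}(V'')$-module that is homogeneous of degree $j$. Its determinant character is a power of $\det$. Evaluating on scalars gives $d''\mid j\dim W$, and hence $pq\mid\dim W$. So these spaces contribute factors congruent to $1$ modulo $t^{pq}$. Thus $F(x)=f(x)^q$. ∎

### Proof of Theorem B(3)

Let $d=2$, $x\in V^{\otimes4}$ and $y\in(V^*)^{\otimes12}$. Put $\epsilon=e_1\otimes e_2-e_2\otimes e_1$. It identifies $V$ with $V^*$ as an $\mathrm{SL}_2$-module over $\mathbb Z$, and so turns $x$ into an operator $\hat x$ on $V^{\otimes2}$. Define
$$f(x,y)=\operatorname{Tr}\big(\textstyle\bigwedge^3\hat x\big)\cdot y(\epsilon^{\otimes6}).$$
The two factors transform by $\det^6$ and $\det^{-6}$. So $f\in\mathbb Z[U_2]^{\mathrm{GL}_2}$, and its degree is $(3,1)$.

Every diagram of degree $(3,1)$ is connected and irreducible, because it has only one $y$-vertex. Hence $\mathcal I_{(3,1)}$ is spanned by the $Z_\Gamma$.

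Over $\overline{\mathbb F}_3$, let $\hat x$ be the projector onto $S^2V$, which is a simple $\mathrm{SL}_2$-module of dimension $3$. Let $y=(e_1^*\otimes e_2^*-e_2^*\otimes e_1^*)^{\otimes6}$. Then $f(x,y)=2^6\ne0$.

Both $x$ and $y$ are $\mathrm{SL}_2$-invariant. Contracting everything in $\Gamma$ except one copy of $x$ therefore gives $Z_\Gamma(x,y)=\operatorname{Tr}(\hat x\beta)$, for an $\mathrm{SL}_2$-endomorphism $\beta$ of $V^{\otimes2}$. By Schur's lemma, $\hat x\beta\hat x$ is a scalar multiple of $\hat x$, whose trace is $3=0$. So every element of $\mathcal I_{(3,1)}$ vanishes at $(x,y)$, while $f$ does not. Thus $f$ is not a polynomial in the $w_\Gamma$, over $\mathbb Z$ or over $\mathbb F_3$. ∎
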